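\documentclass[12pt,english]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact Landau levels of a Dirac fermion with spin noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin noncommutativity deforms the spacetime coordinates by the
Pauli-Lubanski vector, in a Lorentz covariant way. The corresponding Landau
problem has been treated up to the second order in the deformation parameter
$\theta$, where the two-fold degeneracy of the excited levels was found to
be generically lifted. Here we solve the same problem for all values of
$\theta$. The energies are obtained from the zeros of an explicit entire
function, and all degeneracies are determined: the $n$-th doublet always
splits at order $\theta^{2}$, never meets another doublet, and closes again
at exactly $n-1$ nonzero values of the coupling, each time at its
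commutative energy. We also obtain the strong coupling behavior of the
lowest level, which shows that the mass gap disappears for any
$\theta\neq0$. Finally, we show that the absence of first order effects
depends on the gauge. In the symmetric gauge the doublets split at order
$\theta$ and never close.
\end{abstract}

\maketitle

\section{Introduction}

Any attempt to localize an event within a Planck length concentrates enough
energy to hide it behind a horizon. This observation suggests that the
coordinates of spacetime should be replaced by noncommuting
operators\,\cite{DFR}. Quantum mechanics is a convenient laboratory for such
proposals, and exactly solvable systems are especially useful in it, since
they reveal effects which no finite order in the deformation parameter can
show.

The most studied possibility is the canonical one, in which the commutator
of two coordinates is a constant matrix\,\cite{SW}. There the Landau problem
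can be solved exactly\,\cite{NP}, but the constant matrix selects directions
in spacetime. Snyder's algebra\,\cite{Snyder} avoids this by making the
commutator proportional to the Lorentz generators. A related idea is to make
it proportional to the spin. This ``spin noncommutativity'' was introduced
in\,\cite{Falomir} and made relativistic in\,\cite{GKS}. Electrodynamics
based on a different relativistic version was studied in\,\cite{VT}.

Ferrari, Gomes, Kupriyanov and Stechhahn\,\cite{FGKS} gave an action and a
conserved current for the relativistic model, and considered a fermion in a
constant magnetic field. In the Landau gauge, they found that the
deformation adds a single Hermitean term to the Dirac Hamiltonian. They
showed that the levels do not move at first order in $\theta$, and reported,
from a computer algebra calculation, that the second order secular equation
for the excited levels usually has two different roots. This left open the
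size of the splitting, whether it always occurs, and what happens beyond the
second order.

The same operator appears in other contexts. At fixed momentum it describes
a massive fermion coupled to a constant axial vector perpendicular to the
magnetic field. In their study of chiral density waves, Frolov, Zhukovsky
and Klimenko\,\cite{FZK} treated a perpendicular component to second order,
and pointed out that the exact spectrum was not known. In Dirac double
layers in a tilted field, the tunneling amplitude plays the role of the
mass. For small tunneling, Pershoguba and collaborators\,\cite{PY,PAYB}
found a splitting which oscillates and vanishes at special angles. An exact
solution exists for a different operator, the two-band Hamiltonian of
bilayer graphene in a tilted field\,\cite{Hyun}. To our knowledge, the
operator of\,\cite{FGKS} has not been solved with both the mass and the
coupling arbitrary.

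Our methods come from the theory of the quantum Rabi model. We use Braak's
idea of matching a power series to its mirror image\,\cite{Braak}, and the
removal of poles by a Gamma function\,\cite{RW}. The crossings we find are
analogs of those of Judd\,\cite{Judd}, which were counted by
Ku\'s\,\cite{Kus}. In the Rabi model, the polynomials which locate the
crossings also order the levels\,\cite{Batchelor}, and we shall find the
same here. Since our Hamiltonian and recursion differ from those of the Rabi
model, all of these properties have to be derived anew.

The purpose of this paper is to solve the Landau problem of\,\cite{FGKS}
without expanding in $\theta$. In Sec.\,\ref{sec:ham} we reduce the
Hamiltonian to a two-component operator, whose spectrum is found in
Sec.\,\ref{sec:exact}. All degeneracies are determined in
Sec.\,\ref{sec:deg}. Sec.\,\ref{sec:limits} gives closed formulae at weak
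and strong coupling. In Sec.\,\ref{sec:gauge} we turn to the symmetric
gauge, and we conclude in Sec.\,\ref{sec:concl}.

\section{\label{sec:ham}The noncommutative Dirac Hamiltonian}

We use the metric $\eta=\mathrm{diag}(1,-1,-1,-1)$ and the matrices
$\sigma^{\rho\lambda}=\frac{i}{2}[\gamma^{\rho},\gamma^{\lambda}]$,
$\gamma^{5}=i\gamma^{0}\gamma^{1}\gamma^{2}\gamma^{3}$,
$\alpha^{j}=\gamma^{0}\gamma^{j}$ and $\Sigma^{j}=\gamma^{5}\alpha^{j}$.
The model of\,\cite{FGKS} is defined by
\begin{gather}
\hat{x}^{\rho}=x^{\rho}+\theta W^{\rho}\,,\qquad
W^{\rho}=\frac{1}{2}\gamma^{5}\sigma^{\rho\lambda}\partial_{\lambda}\,,\\
\left[i\gamma^{\rho}\partial_{\rho}-m
-\frac{e}{2}\left\{\gamma^{\rho},A_{\rho}(\hat{x})\right\}\right]\psi=0\,.
\label{eq:dirac}
\end{gather}
We take $m>0$, $eB>0$, and the potentials
\begin{equation}
A^{0}=0\,,\qquad\vec{A}=B\left(-s\,y,\,(1-s)\,x,\,0\right)\,,
\label{eq:pot}
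\end{equation}
where $s=0$ is the Landau gauge and $s=1/2$ the symmetric gauge. Since they
are linear,
$A_{\rho}(\hat{x})=A_{\rho}(x)+\theta(\partial_{\lambda}A_{\rho})W^{\lambda}$
exactly. With the identity
\begin{equation}
\left\{\gamma^{\rho},W^{\lambda}\right\}
=i\gamma^{5}\left(\gamma^{\lambda}\partial^{\rho}
-\eta^{\rho\lambda}\gamma^{\kappa}\partial_{\kappa}\right)
\end{equation}
and $\partial_{\rho}A^{\rho}=0$, Eq.\,(\ref{eq:dirac}) becomes
$i\partial_{0}\psi=H\psi$, where
\begin{equation}
H=\vec{\alpha}\cdot\vec{\pi}+m\gamma^{0}
+\frac{\theta eB}{2}\left[(1-s)\,\Sigma^{1}p_{y}-s\,\Sigma^{2}p_{x}\right]\,,
\label{eq:H}
\end{equation}
with $\vec{p}=-i\nabla$ and $\vec{\pi}=\vec{p}-e\vec{A}$.

Until Sec.\,\ref{sec:gauge} we set $s=0$, which gives the Hamiltonian
of\,\cite{FGKS}. The momenta $p_{y}$ and $p_{z}$ are then conserved, and
levels and degeneracies will refer to fixed values of them. We introduce
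$a=(\pi_{x}+i\pi_{y})/\sqrt{2eB}$, for which $[a,a^{\dagger}]=1$, and the
dimensionless parameters
\begin{equation}
\mu=\frac{m}{\sqrt{2eB}}\,,\qquad
g=\theta p_{y}\sqrt{\frac{eB}{8}}\,,\qquad
t=4g^{2}=\frac{1}{2}\theta^{2}eB\,p_{y}^{2}\,.
\end{equation}
In the chiral representation,
$\vec{\alpha}=\mathrm{diag}(\vec{\sigma},-\vec{\sigma})$, we have
$H=\sqrt{2eB}\,h+p_{z}\alpha^{3}$ with
\begin{equation}
h=\begin{pmatrix}Q(a)+g\sigma^{1} & \mu\\ \mu & -Q(a)+g\sigma^{1}\end{pmatrix}\,,
\qquad
Q(a)=\begin{pmatrix}0 & a^{\dagger}\\ a & 0\end{pmatrix}\,.
\end{equation}

Let $\Pi=(-1)^{a^{\dagger}a}$, which anticommutes with $Q(a)$. The
four-spinors of the form $(\chi,\Pi\chi)$ are preserved by $h$, which acts
on the two-spinor $\chi$ as
\begin{equation}
K=Q(a)+g\sigma^{1}+\mu\Pi
=\begin{pmatrix}\mu\Pi & a^{\dagger}+g\\ a+g & \mu\Pi\end{pmatrix}\,.
\label{eq:K}
\end{equation}
The matrix $\alpha^{3}$ anticommutes with $h$ and maps these spinors onto
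their orthogonal complement. Hence $H$ is unitarily equivalent to
\begin{equation}
\begin{pmatrix}\sqrt{2eB}\,K & p_{z}\\ p_{z} & -\sqrt{2eB}\,K\end{pmatrix}\,,
\end{equation}
and each eigenvalue $\ep_{j}$ of $K$ gives one state of energy $E_{j}$ and
one of energy $-E_{j}$, where
\begin{equation}
E_{j}=\sqrt{p_{z}^{2}+2eB\,\ep_{j}^{2}}\,.
\label{eq:E}
\end{equation}

Being a bounded perturbation of $Q(a)$, the operator $K$ is self-adjoint
with discrete spectrum. Conjugation by $\sigma^{3}\Pi$ reverses the sign of
$g$, so we may take $g\geq0$. Two cases are elementary. For $\mu=0$, a
displacement of the oscillator removes $g$, and
\begin{equation}
\ep_{0}=0\,,\qquad\ep_{\pm n}=\pm\sqrt{n}\,,\qquad n\geq1\,.
\label{eq:mu0}
\end{equation}
For $g=0$, $K$ preserves the space $\mathcal{H}_{n}$ spanned by
$|n,\uparrow\rangle$ and $|n-1,\downarrow\rangle$ (only the first vector if
$n=0$), and
\begin{equation}
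\ep_{0}^{(0)}=\mu\,,\qquad\ep_{\pm n}^{(0)}=\pm\sqrt{n+\mu^{2}}\,.
\label{eq:g0}
\end{equation}
In both cases all eigenvalues of $K$ are simple. The two-fold degeneracy of
the commutative levels $E_{n}^{(0)}=\sqrt{p_{z}^{2}+m^{2}+2neB}$ comes from
the equality $\ep_{n}^{(0)}=-\ep_{-n}^{(0)}$.

\section{\label{sec:exact}Exact solution of the Landau problem}

Let now $g>0$ and $\mu>0$. In the Bargmann representation\,\cite{Bargmann},
states are entire functions of $\zeta$ which are square integrable with the
weight $e^{-|\zeta|^{2}}$. Here $a^{\dagger}=\zeta$, $a=d/d\zeta$ and
$\Pi f(\zeta)=f(-\zeta)$. Write $\chi=(f,w)$, $u(\zeta)=f(-\zeta)$ and
$v(\zeta)=w(-\zeta)$. The equation $K\chi=\ep\chi$ and its mirror image read
\begin{equation}
\begin{aligned}
(g+\zeta)\,w & =\ep f-\mu u\,,\qquad & f' & =-gf+\ep w-\mu v\,,\\
(g-\zeta)\,v & =\ep u-\mu f\,, & u' & =gu+\mu w-\ep v\,.
\end{aligned}
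\label{eq:sys}
\end{equation}
We regard the four functions as independent. Eliminating $w$ and $v$ leaves
a linear first order system for $(f,u)$, whose coefficients have simple
poles at $\zeta=\pm g$ and are bounded at infinity. Entire solutions
therefore grow at most exponentially, and belong to the domain of $K$.

The system is invariant under the reflection
$(f,w,u,v)(\zeta)\rightarrow(u,v,f,w)(-\zeta)$. Near the origin a solution
is fixed by $f(0)$ and $u(0)$. Up to normalization there is thus exactly one
even solution, with $u(0)=f(0)$, and one odd solution, with $u(0)=-f(0)$. If
$(f,w,u,v)$ is even, then $K(f,w)=\ep(f,w)$. If it is odd, then
$K(f,-w)=-\ep(f,-w)$. Both steps can be reversed, so
\begin{equation}
\begin{aligned}
\ep\text{ is an eigenvalue of }K & \iff\text{the even solution is entire}\,,\\
-\ep\text{ is an eigenvalue of }K & \iff\text{the odd solution is entire}\,.
\end{aligned}
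\label{eq:crit}
\end{equation}

In particular, the eigenvalues of $K$ are simple for all $g$ and $\mu$. They
move by at most $|\delta g|+|\delta\mu|$ when the parameters change. They
can therefore be labelled as continuous functions $\ep_{j}(g,\mu)$, strictly
increasing in $j\in\mathbb{Z}$, which reduce to Eqs.\,(\ref{eq:mu0}) and
(\ref{eq:g0}).

We call a solution \emph{regular} if it is holomorphic at $\zeta=-g$, and
hence in the disc $|\zeta+g|<2g$. An even or odd solution which is regular
is also holomorphic in the mirror disc. The two discs overlap and contain
both singular points, so such a solution is entire. It remains to find the
regular solutions. With $\xi=(\zeta+g)/2g$, we write
\begin{equation}
(f,u)=e^{-g\zeta}\sum_{k\geq0}(f_{k},u_{k})\,\xi^{k}\,,\qquad
(w,v)=\frac{e^{-g\zeta}}{2g}\sum_{k\geq0}(w_{k},v_{k})\,\xi^{k}\,.
\end{equation}
At a simple pole of a linear system, every formal power series solution
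converges (Ref.\,\cite{CL}, Chapter 4). Regular solutions are thus the same
as solutions of
\begin{subequations}
\label{eq:rec}
\begin{align}
w_{k-1} & =\ep f_{k}-\mu u_{k}\,,\label{eq:ra}\\
v_{k}-v_{k-1} & =\ep u_{k}-\mu f_{k}\,,\label{eq:rb}\\
kf_{k} & =\ep w_{k-1}-\mu v_{k-1}\,,\label{eq:rc}\\
ku_{k} & =tu_{k-1}+\mu w_{k-1}-\ep v_{k-1}\,,\label{eq:rd}
\end{align}
\end{subequations}
where coefficients with negative index vanish.

For $k=0$, Eq.\,(\ref{eq:ra}) gives $(f_{0},u_{0})=C(\mu,\ep)$ with a
constant $C$. For $k\geq1$, inserting Eqs.\,(\ref{eq:rc}) and (\ref{eq:rd})
turns Eq.\,(\ref{eq:ra}) into
\begin{equation}
(\nu-k)\,w_{k-1}=t\mu\,u_{k-1}\,,\qquad\nu\equiv\ep^{2}-\mu^{2}\,.
\label{eq:key}
\end{equation}
Suppose first that $\nu$ is not a positive integer. Then all coefficients
are determined by $C$. For $C=1$ they are
\begin{equation}
\begin{aligned}
u_{k} & =\ep X_{k}\,,\qquad &
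f_{k} & =\mu X_{k}+\frac{t\mu X_{k-1}}{\nu-k}\,,\\
w_{k} & =\frac{t\mu\ep X_{k}}{\nu-k-1}\,,\qquad &
v_{k} & =(\nu-k)X_{k}+tX_{k-1}\,,
\end{aligned}
\label{eq:sol}
\end{equation}
where $X_{0}=1$, terms containing $X_{-1}$ are absent, and
\begin{equation}
kX_{k}=\left[t+k-1-\nu+\frac{t\mu^{2}}{\nu-k}\right]X_{k-1}-tX_{k-2}\,.
\label{eq:X}
\end{equation}
Indeed, Eq.\,(\ref{eq:X}) says that
$v_{k-1}=t(\ep^{2}-k)X_{k-1}/(\nu-k)-kX_{k}$, and with this expression each
of Eqs.\,(\ref{eq:rec}) follows by substitution.

The origin corresponds to $\xi=1/2$. The regular solution is therefore even
precisely when $G(\ep)=u(0)-f(0)$ vanishes, where
\begin{equation}
G(\ep)=\sum_{k=0}^{\infty}\frac{X_{k}}{2^{k}}
\left[\ep-\mu-\frac{t\mu}{2(\nu-k-1)}\right]\,.
\label{eq:G}
\end{equation}
Each coefficient in Eq.\,(\ref{eq:sol}) has at most simple poles, at
$\nu=1,2,\ldots$, and these are removed by the factor $1/\Gamma(1-\nu)$. For
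large $k$, Eq.\,(\ref{eq:X}) gives
$|X_{k}|\leq(1+\mathrm{const}/k)\max(|X_{k-1}|,|X_{k-2}|)$, uniformly for
bounded complex $\ep$. Hence $X_{k}/\Gamma(1-\nu)$ grows at most as a power
of $k$, and
\begin{equation}
\mathcal{G}(\ep)=\frac{G(\ep)}{\Gamma(1+\mu^{2}-\ep^{2})}
\label{eq:calG}
\end{equation}
is an entire function.

Suppose now that $\nu=n$ is a positive integer, so that $\ep\neq0$. At
$k=n$, Eq.\,(\ref{eq:key}) leaves $w_{n-1}$ free and demands $CP_{n}(t)=0$,
where
\begin{equation}
P_{n}(t)=(n-1)!\,X_{n-1}\big|_{\nu=n}\,.
\label{eq:P}
\end{equation}
There are two cases.

If $P_{n}(t)\neq0$, then $C=0$ and the regular solution is again unique up
to normalization. It is the limit of Eq.\,(\ref{eq:sol}) divided by
$\Gamma(1-\nu)$, since this limit solves Eqs.\,(\ref{eq:rec}) and has
$w_{n-1}\neq0$. It is even precisely when $\mathcal{G}(\ep)=0$.

If $P_{n}(t)=0$, both $C$ and $w_{n-1}$ are free. All solutions are then
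regular, and by Eq.\,(\ref{eq:crit}) both $\ep$ and $-\ep$ are eigenvalues.
In this case $X_{n-1}/(\nu-n)$ stays finite as $\nu\rightarrow n$, so the
coefficients (\ref{eq:sol}) have no pole and $\mathcal{G}(\pm\ep)=0$.

We have thus shown that \emph{for any $\theta p_{y}\neq0$ the energies are
$\pm\sqrt{p_{z}^{2}+2eB\ep^{2}}$, where $\ep$ runs over the distinct zeros
of the entire function $\mathcal{G}$, and each zero gives exactly one state
of each sign of the energy.} The eigenfunctions are given by the series
above.

\section{\label{sec:deg}Degeneracy of the energy levels}

Since $K$ has simple spectrum, a level $E_{j}$ is degenerate only if $\ep$
and $-\ep$ are both eigenvalues. By Eq.\,(\ref{eq:crit}) this requires two
independent regular solutions. The previous section then shows that, for
$t>0$,
\begin{equation}
\pm\ep\text{ are both eigenvalues}\iff
\ep^{2}=n+\mu^{2}\text{ and }P_{n}(t)=0\text{ for some }n\geq1\,.
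\label{eq:degcrit}
\end{equation}
The argument also applies to $\ep=0$, which is therefore never an
eigenvalue. By continuity, $\ep_{j}>0$ for $j\geq0$ and $\ep_{j}<0$ for
$j<0$.

To count the zeros of $P_{n}$, we fix $n$ and $\mu\geq0$ and set
$R_{k}=k!\,X_{k}|_{\nu=n}$ for $0\leq k\leq n-1$. Then $R_{0}=1$,
$P_{n}=R_{n-1}$, and
\begin{equation}
R_{k}=\left[\left(1+\frac{\mu^{2}}{n-k}\right)t-(n-k+1)\right]R_{k-1}
-(k-1)\,t\,R_{k-2}\,.
\label{eq:R}
\end{equation}
The first cases are
\begin{equation}
\begin{gathered}
P_{1}=1\,,\qquad P_{2}=(1+\mu^{2})\,t-2\,,\\
P_{3}=(1+\mu^{2})\left(1+\frac{\mu^{2}}{2}\right)t^{2}-(6+4\mu^{2})\,t+6\,.
\end{gathered}
\end{equation}
In general $R_{k}$ has degree $k$ in $t$, a positive leading coefficient,
and the sign $(-1)^{k}$ at $t=0$.

We claim that $R_{k}$ has $k$ simple positive zeros, and that $R_{k-1}$ has
the sign $(-1)^{k-i}$ at the $i$-th of them. This is clear for $k=1$. If it
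holds for some $k\leq n-2$, Eq.\,(\ref{eq:R}) shows that $R_{k+1}$ has the
sign $(-1)^{k+1-i}$ at the $i$-th zero of $R_{k}$. It also has the sign
$(-1)^{k+1}$ at $t=0$ and is positive for large $t$. So $R_{k+1}$ has one
zero in each of the $k+1$ intervals into which the zeros of $R_{k}$ divide
the positive axis. On the $i$-th interval $R_{k}$ has the sign
$(-1)^{k+1-i}$, which completes the induction. Thus $P_{n}$ has exactly
$n-1$ zeros,
\begin{equation}
0<t_{n,1}(\mu)<\cdots<t_{n,n-1}(\mu)\,.
\end{equation}
Being simple, they depend continuously on $\mu\geq0$.

Next we identify the levels which meet at these points. Along the curve
$t=t_{n,i}(\mu)$, the numbers $\pm\sqrt{n+\mu^{2}}$ are eigenvalues of $K$.
Their labels cannot change along the curve, because the eigenvalues are
simple and continuous. At $\mu=0$, Eq.\,(\ref{eq:mu0}) shows that the labels
are $\pm n$. It follows that $E_{j}=E_{j'}$ is impossible when
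$|j|\neq|j'|$. The order of the doublets at $t=0$ therefore persists for all
$t$,
\begin{equation}
E_{0}<\min(E_{1},E_{-1})\,,\qquad
\max(E_{n},E_{-n})<\min(E_{n+1},E_{-n-1})\,.
\label{eq:order}
\end{equation}

It remains to find the order inside a doublet, that is, the sign of
$\Delta_{n}=\ep_{n}+\ep_{-n}$. The curves $t=t_{n,i}(\mu)$ cut the quadrant
$t,\mu>0$ into $n$ connected strips, each of which reaches $\mu=0$. Neither
$\Delta_{n}$ nor $P_{n}$ vanishes inside a strip, so it suffices to compare
them for small $\mu$. This is the weak tunneling regime
of\,\cite{PY,PAYB}.

At $\mu=0$ the eigenvectors are $D(|n\rangle,\pm|n-1\rangle)/\sqrt{2}$, with
$D=e^{g(a-a^{\dagger})}$. In terms of Laguerre polynomials,
$\langle n|D^{\dagger}\Pi D|n\rangle=(-1)^{n}e^{-t/2}L_{n}(t)$ and
$L_{n}-L_{n-1}=-(t/n)L_{n-1}^{(1)}$. First order perturbation theory in
$\mu$ gives
\begin{equation}
\Delta_{n}=(-1)^{n-1}\frac{\mu t}{n}\,e^{-t/2}L_{n-1}^{(1)}(t)
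+\mathcal{O}(\mu^{2})\,.
\end{equation}
On the other hand, at $\mu=0$ Eq.\,(\ref{eq:X}) is solved by
$\sum_{k}X_{k}\xi^{k}=e^{t\xi}(1-\xi)^{\nu}$. This means
$X_{k}=(-1)^{k}L_{k}^{(\nu-k)}(t)$, and
$P_{n}=(-1)^{n-1}(n-1)!\,L_{n-1}^{(1)}(t)$. The signs agree in every strip,
so
\begin{equation}
\mathrm{sgn}\,(E_{n}-E_{-n})=\mathrm{sgn}\,P_{n}(t)
\qquad\text{for all }t>0\,,\ \mu>0\,.
\label{eq:sign}
\end{equation}

To summarize, \emph{levels of different doublets never meet. The two levels
of the $n$-th doublet coincide at exactly $n-1$ positive values of $t$, the
zeros of $P_{n}$. At each of them the two levels exchange their order, and
their common energy is the commutative one, $E_{n}^{(0)}$.} For example, the
first excited doublet is split whenever $\theta p_{y}\neq0$, and the second
closes again only at
\begin{equation}
\theta^{2}p_{y}^{2}\left(m^{2}+2eB\right)=8\,.
\end{equation}

\section{\label{sec:limits}Weak and strong noncommutativity}

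Because the eigenvalues of $K$ are simple, no secular equation is needed at
weak coupling. The perturbation series of a simple eigenvalue converges when
the norm of the perturbation is less than half its distance to the rest of
the spectrum\,\cite{Kato}. For $n=|j|$, this holds if
$2g<\sqrt{n+1+\mu^{2}}-\sqrt{n+\mu^{2}}$. In a weak field the condition
becomes $|\theta m\,p_{y}|<1$. Only even powers of $g$ occur.

Let $\bar{\ep}=\ep_{j}^{(0)}$ and $\mu_{n}=(-1)^{n}\mu$. The unperturbed
eigenvector has probability $(\bar{\ep}+\mu_{n})/2\bar{\ep}$ in
$|n,\uparrow\rangle$ and $(\bar{\ep}-\mu_{n})/2\bar{\ep}$ in
$|n-1,\downarrow\rangle$. The matrix $\sigma^{1}$ sends these states to
$|n,\downarrow\rangle\in\mathcal{H}_{n+1}$ and
$|n-1,\uparrow\rangle\in\mathcal{H}_{n-1}$. At $g=0$ we have
$K^{2}=\bar{\ep}^{2}\pm1$ on $\mathcal{H}_{n\pm1}$, and so
$(\bar{\ep}-K)^{-1}=\mp(\bar{\ep}+K)$ there. The second order shift is
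\begin{equation}
\delta\ep_{j}
=g^{2}\,\frac{(\bar{\ep}-\mu_{n})^{2}-(\bar{\ep}+\mu_{n})^{2}}{2\bar{\ep}}
=-(-1)^{n}\frac{\mu t}{2}\,.
\end{equation}
By Eq.\,(\ref{eq:E}), the energies are
\begin{align}
E_{0} & =E_{0}^{(0)}-\frac{\theta^{2}eB\,p_{y}^{2}\,m^{2}}{4E_{0}^{(0)}}
+\mathcal{O}(\theta^{4})\,,\label{eq:E0}\\
E_{\pm n} & =E_{n}^{(0)}\mp(-1)^{n}\,
\frac{\theta^{2}eB\,p_{y}^{2}\,m\sqrt{m^{2}+2neB}}{4E_{n}^{(0)}}
+\mathcal{O}(\theta^{4})\,.\label{eq:En}
\end{align}
Every doublet with $p_{y}\neq0$ therefore splits at second order, and the
sign agrees with Eq.\,(\ref{eq:sign}).

Equation\,(\ref{eq:E0}) differs from the ground state shift printed
in\,\cite{FGKS}. That expression includes a matrix element to the level
$n=3$, which must vanish because $\Sigma^{1}$ changes $n$ by one unit. As a
check, in the nonrelativistic limit the lower spin energy is
$-\sqrt{(eB/2m)^{2}+(\theta eBp_{y}/2)^{2}}$. Its expansion reproduces
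Eq.\,(\ref{eq:E0}) with $E_{0}^{(0)}=m$.

We now consider the lowest level for $t\rightarrow\infty$ at fixed $\mu$.
Write
\begin{equation}
G(\ep)=\ep\,S(\ep^{2})-T(\ep^{2})\,,\qquad
S=\sum_{k}2^{-k}X_{k}\,,\qquad T=\sum_{k}2^{-k}f_{k}\,.
\end{equation}
Let $F$, $V$ and $X$ be the generating functions of $f_{k}$, $v_{k}$ and
$X_{k}$ at $\ep=0$. Equations\,(\ref{eq:rb}) and (\ref{eq:rc}) give
$(1-\xi)V=-\mu F$ and $F'=-\mu V$, so $F=\mu(1-\xi)^{-\mu^{2}}$. Dividing
Eqs.\,(\ref{eq:ra}) and (\ref{eq:rd}) by $\ep$ and letting
$\ep\rightarrow0$, we find
\begin{equation}
X'=tX+\frac{\mu}{\xi}(F-\mu X)-V
=\left(t-\frac{\mu^{2}}{\xi}\right)X+\frac{\mu^{2}}{\xi(1-\xi)^{\mu^{2}+1}}\,.
\end{equation}
The solution which is finite at $\xi=0$ is
\begin{equation}
X(\xi)=\mu^{2}\xi^{-\mu^{2}}e^{t\xi}
\int_{0}^{\xi}\frac{e^{-tr}r^{\mu^{2}-1}}{(1-r)^{\mu^{2}+1}}\,dr\,.
\end{equation}
Hence $T(0)=2^{\mu^{2}}\mu$, and the linear approximation to $G$ vanishes at
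\begin{equation}
\ep_{*}=\frac{T(0)}{S(0)}
=\left[\mu\,e^{t/2}\int_{0}^{1/2}
\frac{e^{-tr}r^{\mu^{2}-1}}{(1-r)^{\mu^{2}+1}}\,dr\right]^{-1}
=\frac{\mu\,t^{\mu^{2}}e^{-t/2}}{\Gamma(1+\mu^{2})}
\left[1+\mathcal{O}(t^{-1})\right]\,,
\label{eq:epstar}
\end{equation}
where the last step is Watson's lemma.

We must still bound the terms neglected in this approximation. For complex
$|\ep^{2}|\leq1/2$ and $k\geq1$ we have $|\nu-k|\geq k/2$ and
$|k-1-\nu|\leq k+\mu^{2}$. Equation\,(\ref{eq:X}) then gives
\begin{equation}
k|X_{k}|\leq\left(1+\frac{2\mu^{2}}{k}\right)
\Big[(t+k)|X_{k-1}|+t|X_{k-2}|\Big]\,.
\end{equation}
By induction, $|X_{k}|\leq M_{k}\prod_{l=1}^{k}(1+2\mu^{2}/l)$, where
$M_{-1}=0$, $M_{0}=1$ and $kM_{k}=(t+k)M_{k-1}+tM_{k-2}$. This recursion is
solved by
\begin{equation}
M(\xi)=\sum_{k}M_{k}\xi^{k}=e^{-t\xi}(1-\xi)^{-2t-1}\,.
\end{equation}
The product over $l$ is independent of $t$ and grows as a power of $k$, so
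$\sum_{k}2^{-k}|X_{k}|\leq\mathrm{const}\cdot M(0.51)$. We also have
$|f_{k}|\leq\mu(|X_{k}|+2t|X_{k-1}|)$. Since $-0.51-2\ln0.49<0.92$, both $S$
and $T$ are $\mathcal{O}(e^{0.93t})$ in the disc $|\ep^{2}|\leq1/2$.

By Cauchy's estimate, $S(\ep^{2})-S(0)$ and $T(\ep^{2})-T(0)$ are
$\mathcal{O}(\ep^{2}e^{0.93t})$. For $0\leq\ep\leq2\ep_{*}$ this is
$\mathcal{O}(e^{-t/20})$, so that
\begin{equation}
G(\ep)=2^{\mu^{2}}\mu\left(\frac{\ep}{\ep_{*}}-1\right)+\mathcal{O}(e^{-t/20})
\end{equation}
uniformly in that interval. For large $t$, $G$ changes sign there, and every
zero in the interval equals $\ep_{*}[1+\mathcal{O}(e^{-t/20})]$. The
smallest positive zero is $\ep_{0}$, and we conclude that
\begin{equation}
E_{0}\big|_{p_{z}=0}
=m\,\frac{t^{\mu^{2}}e^{-t/2}}{\Gamma(1+\mu^{2})}
\left[1+\mathcal{O}(t^{-1})\right]\,,\qquad t\rightarrow\infty\,.
\label{eq:strong}
\end{equation}

However small $\theta\neq0$ may be, $t$ takes all positive values as $p_{y}$
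varies. The continuous function $E_{0}(p_{y},p_{z})$ then takes every value
in $(0,\infty)$. Hence \emph{in the Landau gauge the spectrum of the full
Hamiltonian is the whole real line for every $\theta\neq0$}, whereas for
$\theta=0$ it has the gap $(-m,m)$. For small $\theta$, the states deep
inside the gap are orbits whose centers $x=p_{y}/eB$ are far from the plane
where the potential vanishes.

\section{\label{sec:gauge}Landau problem in the symmetric gauge}

That the energy depends on the position of the orbit in a uniform field
signals that Eq.\,(\ref{eq:dirac}) is not invariant under ordinary gauge
transformations. To see how much the results depend on the potential, we now
set $s=1/2$ in Eq.\,(\ref{eq:H}).

Besides $a$ we need the guiding center oscillator $c$, which commutes with
$a$ and $a^{\dagger}$. We define
\begin{equation}
Z=a+c^{\dagger}=\sqrt{\frac{2}{eB}}\,(p_{x}+ip_{y})\,,\qquad
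\tau=\frac{\theta eB}{4}\,.
\end{equation}
Again $H=\sqrt{2eB}\,h+p_{z}\alpha^{3}$, and the diagonal blocks of $h$ are
now $Q(a-i\tau Z/2)$ and $-Q(a+i\tau Z/2)$. Conjugation by the rotationally
invariant unitary operator $e^{-i\tau Z^{\dagger}Z/2}$ leaves $Z$ fixed and
sends $a$ to $a+i\tau Z/2$. It brings $h$ to the form
\begin{equation}
h=\begin{pmatrix}Q(a) & \mu\\ \mu & -Q(d)\end{pmatrix}\,,\qquad
d=(1+i\tau)\,a+i\tau c^{\dagger}\,.
\end{equation}

The angular momentum $J_{z}=c^{\dagger}c-a^{\dagger}a+\Sigma^{3}/2$ is
conserved, and we fix $J_{z}=\ell+1/2$. In this sector both diagonal blocks
are unitarily equivalent to $Q(a)$, so $h$ is self-adjoint with discrete
spectrum. Since $\alpha^{3}$ anticommutes with $h$, each eigenvector with
eigenvalue $\ep>0$ gives one state of each energy
$\pm\sqrt{p_{z}^{2}+2eB\ep^{2}}$.

Call the four components $(f,w,u,v)$. We expand $f$ and $u$ in the number
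states $|k,k+\ell\rangle$ of the two oscillators, and $w$ and $v$ in
$|k-1,k+\ell\rangle$. Here $k\geq k_{0}=\max(0,-\ell)$, coefficients with
$k<k_{0}$ vanish, and $w_{0}=v_{0}=0$. The eigenvalue equation becomes
\begin{subequations}
\label{eq:sym}
\begin{align}
\sqrt{k}\,w_{k} & =\ep f_{k}-\mu u_{k}\,,\label{eq:sa}\\
\sqrt{k}\,f_{k} & =\ep w_{k}-\mu v_{k}\,,\label{eq:sb}\\
(1+i\tau)\sqrt{k}\,u_{k}+i\tau\sqrt{k+\ell}\,u_{k-1}
& =\mu w_{k}-\ep v_{k}\,,\label{eq:sc}\\
(1-i\tau)\sqrt{k}\,v_{k}-i\tau\sqrt{k+\ell+1}\,v_{k+1}
& =\mu f_{k}-\ep u_{k}\,.\label{eq:sd}
\end{align}
\end{subequations}

At $\tau=0$ different values of $k$ decouple, and the block with $k=n\geq1$
contains the $n$-th doublet. The perturbation grows as $\sqrt{k}$, so it is
bounded relative to the unperturbed $h$, and analytic perturbation theory
applies\,\cite{Kato}. The terms which change $k$ do not contribute at first
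order. Without them, $\ep(w_{n},v_{n})=N(f_{n},u_{n})$ and
$\ep(f_{n},u_{n})=N^{\dagger}(w_{n},v_{n})$, where
\begin{equation}
N=\begin{pmatrix}\sqrt{n} & \mu\\ \mu & -(1+i\tau)\sqrt{n}\end{pmatrix}\,,
\qquad
N^{\dagger}N=n+\mu^{2}+\tau\mu\sqrt{n}\,\sigma^{2}+\mathcal{O}(\tau^{2})\,.
\end{equation}
Thus $\ep^{2}=n+\mu^{2}\pm\tau\mu\sqrt{n}+\mathcal{O}(\tau^{2})$. For each
$\ell\geq-n$, the two energies are
\begin{equation}
E=E_{n}^{(0)}\pm\frac{\theta eB\,m\sqrt{2neB}}{8E_{n}^{(0)}}
+\mathcal{O}(\theta^{2})\,.
\label{eq:first}
\end{equation}

We can also decide whether the degeneracy ever returns. Let $\tau\neq0$ be
arbitrary. For $k\geq1$, eliminating $f_{k}$ and $u_{k}$ from
Eqs.\,(\ref{eq:sa})--(\ref{eq:sc}) gives
\begin{equation}
\left[(1+i\tau)(k-\ep^{2})+\mu^{2}\right]w_{k}
=i\tau\mu\left(\sqrt{k+\ell}\,u_{k-1}-\ep v_{k}\right)\,.
\end{equation}
This is the analog of Eq.\,(\ref{eq:key}). Now, however, the bracket cannot
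vanish for real $\ep$: its imaginary part is zero only at $\ep^{2}=k$, where
its real part is $\mu^{2}$. So $u_{k-1}$ and $v_{k}$ determine $w_{k}$.
Equations\,(\ref{eq:sb}) and (\ref{eq:sc}) then give $f_{k}$ and $u_{k}$,
and Eq.\,(\ref{eq:sd}) gives $v_{k+1}$.

The recursion starts from a single constant. For $\ell\geq0$,
Eq.\,(\ref{eq:sa}) forces $(f_{0},u_{0})\propto(\mu,\ep)$, and
Eq.\,(\ref{eq:sd}) fixes $v_{1}$. For $\ell<0$, the only free coefficient is
$v_{k_{0}}$. Every eigenvalue of $h$ in the sector is therefore simple.

We conclude that \emph{in the symmetric gauge every doublet splits at first
order in $\theta$, and at fixed $J_{z}$ and $p_{z}$ no level is degenerate
for any $\theta\neq0$.}

\section{\label{sec:concl}Conclusions and Perspectives}

We have solved the Landau problem with spin noncommutativity posed
in\,\cite{FGKS}, for arbitrary mass, field and $\theta$. The spectrum is
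given by the zeros of the function (\ref{eq:calG}). The second order
splitting reported there occurs for every doublet, and has the closed form
(\ref{eq:En}). It does not persist for all couplings: the $n$-th doublet
closes exactly $n-1$ times, at the zeros of the polynomial $P_{n}$, and no
other degeneracy occurs. The lowest level decays according to
Eq.\,(\ref{eq:strong}), which removes the mass gap. The results at fixed
momentum also give the spectrum of a Dirac fermion coupled to a constant
axial vector of length $b=g\sqrt{2eB}$ perpendicular to the field. This is
the purely transverse case of the problem left open in\,\cite{FZK}.

There is also a phenomenological consequence. It was suggested
in\,\cite{FGKS} that $\theta$ might be weakly constrained by experiment,
because its effects start at order $\theta^{2}$. Equation\,(\ref{eq:first})
shows that another potential for the same magnetic field produces an effect
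of order $\theta$. Bounds on $\theta$ from magnetic spectra therefore
require either a rule which selects the potential or a deformed gauge
symmetry, such as the one constructed in\,\cite{VT} for a related algebra.
For the same reason, the closing of the gap is a property of the model in
the Landau gauge, and should not yet be read as a physical prediction.

Several problems remain. We have not treated the potentials (\ref{eq:pot})
with general $s$, for which neither $p_{y}$ nor $J_{z}$ is conserved. An
axial vector of arbitrary direction would be of interest for quark matter.
Most importantly, one would like to have a gauge invariant coupling for the
Pauli-Lubanski deformation, and to know which of the effects found here
survive in it.

\end{document}
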